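\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\mb}[1]{\mathbf{#1}}

\title{Two-Dimensional Majority: the Synchronous Moore Rules are
P-Complete, the Sequential von Neumann Rule is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montealegre and R\'ios-Wilson recently proved that the synchronous,
tie-preserving majority rule on the two-dimensional von Neumann
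neighborhood is $\PP$-complete to predict. They conjectured that
hardness survives any combination of three changes: the Moore
neighborhood, biased tie-breaking, and sequential updating.

We prove the conjecture for both synchronous Moore rules, and we show
that the full conjecture is false unless $\NC=\PP$. Indeed, the
tie-preserving von Neumann rule can be predicted in $\NC$ under
sequential updating, even when the updating order is part of the input.
We also show that Toom's rule can be predicted in logarithmic space,
which answers another of their questions.

The hardness proofs use wires that erode in the bipartite double cover
of the lattice. The parallel algorithm rests on a method for computing
least fixed points of monotone grid networks with feedback. The same
method places freezing sandpile prediction in $\NC$.
\end{abstract}

\section{Introduction}

Which features of a majority rule allow it to compute? Each cell of a
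lattice holds one bit and repeatedly adopts the bit held by most of its
neighbors. To turn this description into a dynamical system, one has to
choose a neighborhood, a way of breaking ties, and an order of updates.
We study how these choices affect the difficulty of predicting the
state of a cell.

For the usual symmetric neighborhoods, simulation solves the problem in
polynomial time. What matters is whether simulation can be bypassed.
Recall that $\LL\subseteq\NC\subseteq\PP$, where $\LL$ is logarithmic
space and $\NC$ is polylogarithmic parallel time with polynomially many
processors. No $\PP$-complete problem is in $\NC$ unless $\NC=\PP$;
see~\cite{GHR}.

Moore~\cite{Moore} showed that majority dynamics are $\PP$-complete from
dimension three on. Dimension two remained open until Montealegre and
R\'ios-Wilson~\cite{MRW} proved $\PP$-completeness for synchronous
updates, four neighbors, and ties resolved in favor of the current
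state. They encode a bit by the arrival time of a signal that runs along
an oscillating support. They conjectured that all eight rules obtained
by varying the three choices are $\PP$-complete, and they asked about
Toom's rule.

We find that their theorem extends to eight neighbors, with either way
of breaking ties, but that it depends on synchrony. If the very same
local rule is applied to one cell at a time, prediction can be
parallelized, whatever the order.

\subsection{Prediction problems}

Configurations are elements of $\{0,1\}^{V_n}$, where
$V_n=(\Z/n\Z)^2$ and $n\ge3$. A cell has four neighbors in the
\emph{von Neumann} neighborhood and eight in the \emph{Moore}
neighborhood. An updated cell takes the state of the majority of its
neighbors. In a tie, the \emph{tie-preserving} rule leaves the cell
unchanged and the \emph{biased} rule sets it to $1$. The opposite bias
is obtained by exchanging the two states.

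A \emph{synchronous} step updates all cells at once. A \emph{sequential}
step, or \emph{sweep}, updates them one by one in the order given by a
permutation $\pi$ of $V_n$, which is the same in every sweep. Each rule
gives the following problem.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\textbf{Prediction}

\smallskip
\textbf{Input:} A configuration written out in full, a cell $v$, an
integer $T\ge0$ in binary and, for sequential rules, the permutation
$\pi$.

\smallskip
\textbf{Question:} Is $v$ in state $1$ after $T$ steps?}}
\end{center}

We consider the same problem for \emph{Toom's rule}, which synchronously
replaces $x_v$ by the majority of $x_v$, $x_{v+(1,0)}$ and
$x_{v+(0,1)}$.

\subsection{Our results}

Completeness always refers to logspace many-one reductions. Our first
result proves two of the seven cases conjectured in~\cite{MRW}.

\begin{theorem}\label{thm:moore}
\textsc{Prediction} is $\PP$-complete for the synchronous tie-preserving
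Moore rule and for the synchronous biased Moore rule.
\end{theorem}

The second result goes in the opposite direction.

\begin{theorem}\label{thm:seq}
\textsc{Prediction} for the sequential tie-preserving von Neumann rule
is in $\NC$. Hence the conjecture of~\cite{MRW} is false unless
$\NC=\PP$.
\end{theorem}

Some hypothesis is unavoidable here, since the conjecture holds
trivially if $\LL=\PP$. We do not classify the other four cases. The
present state of the family is as follows.

\begin{center}\small
\begin{tabular}{l|cc|cc}
&\multicolumn{2}{c|}{synchronous}&\multicolumn{2}{c}{sequential}\\
&tie-preserving&biased&tie-preserving&biased\\\hline
von Neumann&$\PP$-complete \cite{MRW}&open&in $\NC$ (new)&open\\
Moore&$\PP$-complete (new)&$\PP$-complete (new)&open&open
\end{tabular}
\end{center}

We also settle the question about Toom's rule.

\begin{theorem}\label{thm:toom}
\textsc{Prediction} for Toom's rule is in $\LL$.
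\end{theorem}

Finally, one step in the proof of Theorem~\ref{thm:seq} solves a problem
left open by Goles, Montealegre and Perrot~\cite{GMP}.

\begin{corollary}\label{cor:sand}
The freezing sandpile prediction problem on the square grid is in $\NC$.
\end{corollary}

\subsection{Related work}

\paragraph{Dynamical properties.}
A synchronous threshold network with symmetric integer weights reaches
an orbit of period at most two~\cite{GO}. It does so within a number of
steps polynomial in the number of cells and in the total absolute value
of the weights and thresholds~\cite{GFP}. This gives membership in $\PP$
in Theorem~\ref{thm:moore}. Toom's rule is not symmetric.
G\'acs~\cite{Gacs} showed that, drawn on the triangular lattice, it
neither splits nor joins clusters. We use the same drawing and compute
the motion of the cluster boundaries exactly.

\paragraph{Computational complexity.}
The closest work is~\cite{MRW}. From it we take the encoding of bits by
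arrival times and the use of oscillating patterns. Our gadgets are
different, and wide timing margins replace exact synchronization. Goles
and Montealegre studied updating schemes on general graphs~\cite{GM14}.
On the square lattice they gave an $\NC$ algorithm for deciding whether
\emph{some} order of updates changes a given cell~\cite{GM20}. With a
prescribed order, the erosions of the two states race against each
other, and these races are the difficulty in Theorem~\ref{thm:seq}.
Parallel algorithms were also known for the freezing versions of the
strict von Neumann rule~\cite{GMT} and of Toom's rule~\cite{CGMP}.

\paragraph{Monotone planar circuits.}
Acyclic monotone planar circuits can be evaluated in
$\NC$~\cite{DK,RY}; see also~\cite{LMS}. Two ideas from that literature
reappear here: proof trees of polynomial size, and merging of input
regions in logarithmically many rounds, as in Bor\r{u}vka's spanning
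tree algorithm. Our networks have feedback and are not all Boolean, so
those theorems do not apply to them. We decompose our certificates by
the spanning tree argument that bounds the treewidth of planar graphs of
small radius~\cite{RS}.

\section{The gadgets}\label{sec:gadgets}

This section and the next concern the two synchronous Moore rules. We
work in $\Z^2$ and pass to a torus at the end.

\subsection{Erosion in the double cover}

A \emph{node} is a triple $(x,y,i)\in\Z^2\times\Z/2\Z$, with cell
$(x,y)$ and \emph{layer} $i$. Two nodes are adjacent if their layers
differ and their cells are Moore neighbors. For the tie-preserving rule,
the two nodes of each cell are adjacent as well. Put $\theta=4$ for the
biased rule and $\theta=5$ for the tie-preserving rule.

For a set $L$ of nodes, let $G(L)$ be the set of nodes with at least
$\theta$ neighbors in $L$. If the cells initially in state $1$ are those
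of layer $0$ of $L$, then the cells in state $1$ at time $t$ are those
of layer $t\bmod2$ of $G^t(L)$.

Call $L$ \emph{closed} if $G(L)\subseteq L$, and \emph{stable} if
$G(L)=L$. For closed $L$ the sets $G^t(L)$ decrease. A node then
\emph{dies} one step after it is left with fewer than $\theta$ living
neighbors.

A \emph{wire} will be a stable set along a straight line. A
\emph{gadget} is a stable set which, outside a bounded region, consists
of half-wires called \emph{arms}. To \emph{cut} an arm is to delete a
node far out on it. An arm \emph{erodes} if all its nodes outside a
bounded region eventually die.

\begin{lemma}\label{lem:gadgets}
For each of the two rules there are wires in two perpendicular
directions, and gadgets whose arms are halves of translates of these
wires by vectors of $2\Z^2$, with the following properties.
\begin{description}
\item[Wire.] It induces a connected $\theta$-regular graph, in which
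nodes at $\ell_\infty$-distance $d$ are at graph distance $d+O(1)$.
\item[Anchor.] It has a single arm, in any of the four directions.
\item[Tee.] It contains a wire, the \emph{bar}, and has a third arm, the
\emph{stem}, in any of the four directions. If either arm of the bar is
cut, the other two arms erode.
\item[Lock.] It contains two perpendicular wires, the \emph{bar} and the
\emph{post}, each with a designated input arm. The other arm of the post
is the output. The lock contains a tee with the same bar and with the
output as its stem. If both inputs are cut, the output erodes.
\item[Crossing.] It contains a wire, called \emph{slow}, and has two
further \emph{fast} arms on one perpendicular line. If a fast arm is
cut, the other erodes. After that, if a slow arm is cut, the other
erodes.
\end{description}
\end{lemma}

By regularity, damage runs along a wire at one cell per step. Each
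erosion in the lemma is forced by a finite list of deaths near the
center of the gadget, so it passes through the gadget in $O(1)$ steps.

The next two subsections prove the lemma. We write $\Omega(a,b)$ for the
square $[a,a+3]\times[b,b+3]$ without its four corners, taken in both
layers. For either rule this octagon is stable, and every node outside
it has at most three neighbors in it.

\subsection{The biased rule}

\paragraph{Wires.}
Take
\[
V=\{(x,y,y):x\in\{0,1\},\ y\in\Z\},\qquad
H=\{(x,y,x):x\in\Z,\ y\in\{0,1\}\}.
\]
A node of $V$ is adjacent to the two nodes of $V$ in the row above and
the two in the row below. Any other node has at most two neighbors in
$V$. The transposition $(x,y,i)\mapsto(y,x,i)$ exchanges $V$ and $H$,
and the half-turn $(x,y,i)\mapsto(1-x,1-y,i+1)$ preserves both. These
two maps supply all the required orientations.

\paragraph{Anchor.}
Take the nodes of $V$ with $y\ge1$, the octagon $\Omega(-1,-3)$, and the
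nodes $(-1,0,0)$ and $(2,0,0)$. This set is symmetric under
$x\mapsto1-x$, so consider $x\le0$. The members $(0,1,1)$ and $(-1,0,0)$
have five and four neighbors in it. The non-members adjacent both to the
octagon and to the rest are $(-1,0,1)$, $(-1,1,1)$, $(0,1,0)$,
$(-2,-1,1)$, with three neighbors each, and $(-1,1,0)$, $(-2,0,1)$, with
two. So the set is stable.

\paragraph{Crossing.}
Take $V\cup H$, with $H$ slow. Only nodes with $-1\le x,y\le2$ can be
adjacent to both wires. Their numbers of neighbors in $V\cup H$ are as
follows, with members in bold.
\[
\begin{array}{r|cccc}
\text{layer }0&x=-1&0&1&2\\\hline
y=2&3&\mb5&\mb4&3\\
1&2&\mb4&2&\mb4\\
0&3&\mb7&\mb4&\mb5\\
-1&2&3&2&3
\end{array}
\qquad
\begin{array}{r|cccc}
\text{layer }1&x=-1&0&1&2\\\hline
y=2&3&2&3&2\\
1&\mb5&\mb4&\mb7&3\\
0&\mb4&2&\mb4&2\\
-1&3&\mb4&\mb5&3
\end{array}
\]
Hence $V\cup H$ is stable. If the south arm is cut, the following nodes
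are forced to die in turn:
\[
(0,-1,1),\ (1,-1,1),\ (1,0,0),\ (0,1,1),\ (1,2,0),\ (0,3,1),\
(1,3,1),\ (0,2,0).
\]
So the north arm erodes, and exactly the wire $H$ remains.

\paragraph{Lock and tee.}
The lock is $V\cup H\cup Z$, where
\[
Z=\{(1,1,0),\ (2,2,0),\ (1,2,1),\ (2,1,1)\}.
\]
Its bar is $H$, and its inputs are the west and south arms. The nodes of
$Z$ have $4,5,5,5$ neighbors in the lock. The non-members adjacent to
$Z$ are
\begin{align*}
&(0,0),(2,0),(0,2),(2,2),(3,2),(2,3),(3,3)&&\text{in layer }1,\\
&(0,3),(1,3),(2,3),(3,0),(3,1),(3,2)&&\text{in layer }0.
\end{align*}
Each has one neighbor in $Z$ and at most two in $V\cup H$. So the lock
is stable.

Cutting the south arm kills the nodes of $V$ with $y<0$, and then
$(1,0,0)$. The set that remains is the tee. It is closed. Its only
members outside $H$ that have lost a neighbor are $(0,1,1)$ and
$(2,1,1)$, and each retains four. So the tee is stable.

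Cutting the west arm of the tee forces the deaths
\begin{gather*}
(-1,0,1),\ (-1,1,1),\ (0,0,0),\ (0,1,0),\ (0,1,1),\ (1,0,1),\\
(1,1,0),\ (2,1,1),\ (1,2,0),\ (2,0,0),\ (0,3,1),\ (3,0,1).
\end{gather*}
Cutting its east arm forces
\begin{gather*}
(3,0,1),\ (3,1,1),\ (2,0,0),\ (2,1,0),\ (2,1,1),\ (1,0,1),\\
(1,1,0),\ (0,1,1),\ (1,2,0),\ (0,0,0),\ (0,3,1),\ (-1,0,1).
\end{gather*}
In both cases the last two deaths start the erosion of the other two
arms. This also proves the claim about the lock.

\subsection{The tie-preserving rule}

\paragraph{Wires.}
For a set $\Sigma$ of cells, put
\[
W(\Sigma)=\{(x,y,0),\ (x,y,1),\ (x-1,y,y),\ (x+1,y,y):(x,y)\in\Sigma\}.
\]
The wires are $W(\{x=y\})$ and $S=W(\{x+y=0\})$. Consider the first. A
member on the diagonal has three neighbors on the diagonal and two off
it. A member off the diagonal has two neighbors on it and three off it.
A non-member has at most $3$, $2$ or $1$ neighbors in the wire when
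$|x-y|$ is $1$, $2$ or $3$, respectively. The reflections $x\mapsto-x$
and $y\mapsto-y$ exchange the two wires and supply all orientations.

\paragraph{Anchor.}
Take $\Omega(-2,-2)\cup W(\{(k,k):k\ge1\})$. The octagon contains the
cells $(0,0)$, $(1,0)$ and $(0,1)$, so every node of the arm outside the
octagon keeps its five neighbors. The non-members adjacent both to the
octagon and to the rest are $(2,1,0)$, $(1,2,1)$, $(2,0,0)$, $(0,2,1)$,
with four neighbors each, and $(2,0,1)$, $(0,2,0)$, with three.

\paragraph{Lock and tee.}
The lock is the union of the two wires. It is also invariant under
$(x,y,i)\mapsto(y,x,i+1)$, and a node adjacent to both wires has
$|x|+|y|\le3$. So it suffices to count neighbors for the following nodes
of layer $1$.
\[
\begin{array}{cccccccccc}
(0,0)&(0,1)&(1,1)&(2,1)&(1,0)&(2,0)&(3,0)&(0,2)&(1,2)&(0,3)\\\hline
\mb7&\mb7&\mb5&\mb5&4&3&0&4&3&2
\end{array}
\]
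Thus the lock is stable.

The two wires share a \emph{core}, which consists of the two nodes of
$(0,0)$ and the four \emph{outer} nodes $(\pm1,0,0)$, $(0,\pm1,1)$. The
other members form four arms, one in each open quadrant. Each node of an
arm has exactly five neighbors, all in that arm or in the core. Each
outer node has three neighbors in the core and two in each of the two
arms beside it. Deleting one arm therefore leaves a stable set, which is
the tee.

Suppose that two neighboring arms are gone, say those with $x>0$. Then
$(1,0,0)$ dies. This leaves $(0,\pm1,1)$ with four neighbors each, so
they die, and the other two arms erode. This proves the claims about
both the tee and the lock.

\paragraph{Crossing.}
The slow wire is $S$. The fast signal passes through it along the single
edge from $(1,0,1)$ to $(0,-1,0)$. Let $R$ be the union of the following
four parts (Figure~\ref{fig:cross}):
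\begin{itemize}
\item the \emph{path}, formed by $(1,0,1)$ and the nodes $(x,1,x+1)$
for $1\le x\le11$;
\item the \emph{block} $[2,10]\times[2,5]$ without its two upper
corners, in both layers;
\item the \emph{pedestal}, formed by $\Omega(10,-5)$ and by
$[11,12]\times[-1,0]$ in both layers;
\item the \emph{arm} $W(\{(12+k,k):k\ge0\})$.
\end{itemize}
The reflection $\rho(x,y,i)=(-y,-x,i+1)$ preserves $S$ and the wire
$W(\{x-y=12\})$. The crossing is $S\cup R\cup\rho(R)$.

\begin{figure}[ht]
\centering
\begin{minipage}{0.78\linewidth}\small
\begin{verbatim}
  5    .  .  .  .  .  .  #  #  #  #  #  #  #  .  .  .  .  .  .
  4    0  .  .  .  .  #  #  #  #  #  #  #  #  #  .  .  .  .  0
  3    #  1  .  .  .  #  #  #  #  #  #  #  #  #  .  .  .  1  #
  2    0  #  0  .  .  #  #  #  #  #  #  #  #  #  .  .  0  #  0
  1    .  1  #  1  0  1  0  1  0  1  0  1  0  1  0  1  #  1  .
  0    .  .  0  #  #  .  .  .  .  .  .  .  .  .  #  #  0  .  .
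 -1    .  .  .  1  #  1  .  .  .  .  .  .  .  .  #  #  .  .  .
 -2    .  .  .  .  0  #  0  .  .  .  .  .  .  .  #  #  .  .  .
 -3    .  .  .  .  .  1  #  1  .  .  .  .  .  #  #  #  #  .  .
 -4    .  .  .  .  .  .  0  #  0  .  .  .  .  #  #  #  #  .  .
 -5    .  .  .  .  .  .  .  1  #  1  .  .  .  .  #  #  .  .  .

      -3 -2 -1  0  1  2  3  4  5  6  7  8  9 10 11 12 13 14 15
\end{verbatim}
\end{minipage}
\caption{The set $S\cup R$. A digit marks a cell present in that layer
only, and \texttt{\#} marks a cell present in both layers.}
\label{fig:cross}
\end{figure}

By symmetry it suffices to check stability for $x+y\ge0$. In the window
$[0,13]\times[-1,2]$ the numbers of neighbors in the crossing are as
follows.
\[
\begin{array}{r|*{14}{c}}
\text{layer }0&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
2&2&4&\mb5&\mb8&\mb7&\mb8&\mb7&\mb8&\mb7&\mb8&\mb5&4&2&\mb5\\
1&4&\mb5&4&\mb5&4&\mb5&4&\mb5&4&\mb5&4&\mb5&4&\mb5\\
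0&\mb7&\mb7&4&3&1&2&1&2&1&2&3&\mb6&\mb6&\mb5\\
-1&\mb5&\mb6&4&2&0&0&0&0&0&0&3&\mb6&\mb6&3
\end{array}
\]
\[
\begin{array}{r|*{14}{c}}
\text{layer }1&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
2&3&3&\mb6&\mb7&\mb8&\mb7&\mb8&\mb7&\mb8&\mb7&\mb6&3&3&3\\
1&\mb6&4&\mb5&4&\mb5&4&\mb5&4&\mb5&4&\mb5&4&\mb6&\mb5\\
0&\mb7&\mb5&4&1&2&1&2&1&2&1&4&\mb5&\mb7&4\\
-1&\mb7&\mb6&\mb5&2&1&0&0&0&0&0&3&\mb6&\mb7&4
\end{array}
\]
A node with $x+y\ge0$ outside the window sees at most one of $S$, the
block, the pedestal and the arm. There, members have at least five
neighbors. Non-members have at most three, except at the cells $(10,-2)$
and $(13,-2)$, where they have four. So the crossing is stable.

Suppose that the arm of $R$ is cut. Its nodes with five neighbors die,
among them $(13,2,0)$, $(13,1,0)$ and $(13,0,0)$. Then $(12,1,1)$ dies.
Every node of the path has exactly five neighbors, so the path dies from
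$(11,1,0)$ back to $(1,0,1)$. This kills $(0,-1,0)=\rho(1,0,1)$.

Conversely, the death of $(1,0,1)$ kills the path up to $(11,1,0)$, and
then
\[
(11,0,1),\quad(11,0,0),\quad(12,1,1),\quad(13,1,0),
\]
so the arm erodes. Applying this to $\rho(R)$ shows that erosion passes
from one fast arm to the other. The only nodes outside $S$ that support
$S$ belong to the two paths. Once these are dead, $S$ is an ordinary
wire. This completes the proof of Lemma~\ref{lem:gadgets}.\qed

\section{Proof of the hardness result}\label{sec:hard}

We reduce from the Monotone Circuit Value Problem, which is
$\PP$-complete~\cite{Gold}. An instance is a list of $m$ gates. It
begins with constants, and each later gate is the conjunction or
disjunction of two earlier ones. The question is whether the last gate
has value $1$.

\subsection{The reduction scheme}

We draw on a square grid parallel to the two wire directions, with
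vertices in $2\Z^2$. Its mesh is a constant much larger than the central
regions of the gadgets. We call the fast direction of the crossing
horizontal and the slow one vertical. Let $\ell$ be a multiple of the
mesh, to be chosen below, and put $\Delta=\ell^2$.

A \emph{beam} is a straight piece of wire. It may run through crossings,
and it may serve as the bar of tees and locks. It has a \emph{foot} on a
beam $b$ if it ends as the stem of a tee whose bar lies in $b$. Each
beam $b$ has an \emph{ideal time} $\beta(b)$ at which it is meant to
erode. We use five constructions.
\begin{itemize}
\item A \emph{source} has one free end and one anchor. Its ideal time is
$0$.
\item A \emph{follower} of $b$ has a foot on $b$ and an anchor. Its
ideal time is $\beta(b)$. Followers provide turns and fan-out.
\item A \emph{minimum} has its two feet on $b$ and $b'$. Its ideal time
is $\min(\beta(b),\beta(b'))$.
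\item For a \emph{maximum}, run a follower of $b$ as the post of a lock
whose bar lies in a follower $b'$, with both feet on the input sides.
The part between the lock and the anchor is the output beam. Its ideal
time is $\max(\beta(b),\beta(b'))$.
\item A \emph{long} beam is a follower that meets no crossing or lock
and carries just one follower, at distance $\ell$ from its own foot. As
an exception, the ideal time of that follower is larger by $\ell$. A
serpentine of $j\ell$ long beams, joined by followers of constant
length, is a \emph{delay} of $j\Delta$. For $j\le2$ it fits in a square
of side $O(\ell)$.
\end{itemize}

\subsection{Circuit embedding}

Each gate value travels to the right along its own horizontal row. Rows
are spaced by a large constant times $\ell$. The drawing is built from
left to right in stages, one for each non-constant gate. After $s$
stages, the current beam of a row with value $g\in\{0,1\}$ has ideal
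time
\begin{equation}\label{eq:ideal}
(2s+g)\Delta.
\end{equation}
The row of a constant starts with a source, followed by a delay of
$\Delta$ if the constant is $1$.

In stage $s+1$, treat each of the two operands in a separate column. A
follower leaves the row of the operand and passes through a delay of
$2\Delta$ in the gap below that row. The signal then runs down across
all lower rows, as the slow wire of a crossing with each. Below the last
row, combine the two signals by a minimum for a conjunction, or by a
maximum for a disjunction. The result starts a new row. Further to the
right, pass every old row through a delay of $2\Delta$. This maintains
\eqref{eq:ideal}.

At a crossing in this stage, the fast beam has ideal time at most
$(2s+1)\Delta$ and the slow beam at least $(2s+2)\Delta$. So at every
crossing
\begin{equation}\label{eq:gap}
\beta(\text{slow})\ge\beta(\text{fast})+\Delta.
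\end{equation}

Let $L$ be the resulting set of nodes. It is closed, since each node
sees only one gadget, one wire or one free end. The delays contain
$O(m^2\ell)$ beams. There are $O(m^2)$ other beams, each of length
$O(m\ell)$.

\begin{lemma}\label{lem:timing}
Let $\ell$ be a sufficiently large constant times $m^3$. Let $u$ be a
node away from all gadgets on a beam $b$ that is not long. Then $u$ dies
at a time within $\Delta/3$ of $\beta(b)$.
\end{lemma}

\begin{proof}
Number the beams $k(b)=1,2,\dots$ in order of construction, so that each
comes after the beams on which it has a foot, and each slow beam comes
after the fast beams that it crosses.

For the upper bound, follow this order and apply
Lemma~\ref{lem:gadgets}. Sources start to erode at once. Erosion enters
a beam $O(1)$ steps after it reaches one of the feet or, for a maximum,
both inputs of the lock. It then runs along the beam at unit speed,
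losing $O(1)$ steps at each gadget. A slow beam may have to wait for the
fast beams that it crosses, but these come earlier in the order and have
smaller ideal times. So a long beam adds $O(1)$ to the largest lag
behind the ideal times, and any other beam adds at most a constant times
its length. The total is $O(m^3\ell)<\Delta/3$.

For the lower bound, assign to each beam the nodes of its wire, its
anchor and its feet, and the fast parts of the crossings where it is
fast. For a maximum of $b$ and $b'$, assign instead the whole follower
of $b$ if $\beta(b)\ge\beta(b')$. Otherwise assign the output, together
with its foot on $b'$ given by the tee inside the lock.

Except at a free end, each node assigned to $b$ has $\theta$ neighbors
of the following kinds: nodes assigned to $b$; nodes of a beam carrying
a foot of $b$, close to that foot; and nodes of a slow beam crossing
$b$. For $u$ assigned to $b$, put
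\[
\lambda(u,b)=\beta(b)-c\,k(b)+d(u,b).
\]
Here $d(u,b)$ is the distance from $u$ to the foot of $b$ if $b$ is
long, and $0$ otherwise. For a large constant $c$, each of the $\theta$
neighbors has a value of $\lambda$ at least $\lambda(u,b)-1$. For the
third kind this follows from \eqref{eq:gap}, because
$c\,k(\cdot)=O(m^2\ell)<\Delta/3$. On sources $\lambda$ is negative.
Induction on $t$ now gives $u\in G^t(L)$ for $0\le t\le\lambda(u,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moore}]
Let $s$ be the number of stages. Choose a node $(v,i)$ away from all
gadgets on the last beam of the last row. Choose $T\equiv i\pmod2$
within $1$ of $(2s+\frac12)\Delta$. Place layer $0$ of $L$ on a torus of
side $O(m\ell)$ with a margin of zeros. By \eqref{eq:ideal} and
Lemma~\ref{lem:timing}, the cell $v$ is in state $1$ at time $T$ exactly
when the circuit has value $1$.

The position of each beam and gadget is computed by arithmetic on
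$O(\log m)$ bits from its stage, its row, the operands of the stage and
its index within a delay. So the reduction runs in logarithmic space.
Membership in $\PP$ follows from~\cite{GO,GFP}: simulate the transient,
and then use the parity of $T$.
\end{proof}

\section{Proof of the sequential result}\label{sec:seq}

In this section, adjacency and connectivity refer to the four nearest
neighbors. We first develop two tools for least fixed points, and then
express the sequential dynamics as such a fixed point. We freely use the
standard $\NC$ algorithms for connected components, bridges and paths in
trees.

\subsection{Networks with one growing cluster}

A \emph{grid network} consists of a finite square $Q\subset\Z^2$, a
finite totally ordered set of values with greatest element $\top$, and a
monotone function $\Phi_v$ for each $v\in Q$. The function $\Phi_v$
depends on the values at the neighbors of $v$ in $Q$, and it is given by
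its table.

An assignment $z$ is a \emph{supersolution} if $z_v\ge\Phi_v(z)$ for all
$v$. There is a least supersolution $z^*$, and it is the least fixed
point of $\Phi$. A \emph{strand} is an induced path of cells with a
value attached to each cell.

\begin{lemma}\label{lem:fence}
There is an $\NC$ algorithm that takes a grid network, an assignment $r$
and a list of strands, and returns $z^*$ whenever the following holds.
There are a nonempty connected set $C$ on which $z^*=\top$, and some
strands from the list, such that
\begin{enumerate}
\item these strands are pairwise disjoint and non-adjacent, and each is
disjoint from $C$ and adjacent to $C$;
\item $z^*$ takes the listed values on these strands, and $z^*=r$
outside them and $C$.
\end{enumerate}
The algorithm is not told $C$ or which strands occur.
\end{lemma}

\begin{proof}
We give a sound proof system of polynomial size for upper bounds on
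$z^*$, and show that the exact bounds have small proof trees.

\emph{Facts and blocks.}
A \emph{fact} is a pair $(v,c)$, read as $z^*_v\le c$. A set $F$ of
facts defines the assignment $z^F_u=\min\{c:(u,c)\in F\}$, with
$\min\emptyset=\top$. It \emph{justifies} $(v,c)$ if
$\Phi_v(z^F)\le c$. If $F$ justifies all its members, then $z^F$ is a
supersolution, so all the facts in $F$ are true.

Draw each cell of $Q$ as an octagon, with a small tilted square at each
corner of the cell. These are the \emph{tiles}. Two octagons meet only
if their cells are adjacent, and every vertex lies on a small square. A
side is \emph{active} for an assignment $z$ if it separates two octagons
whose values are both below $\top$. For a set $P$ of directed sides, let
$F(P,z)$ be the set of facts $(v,z_v)$ such that $v$ lies on the left of
an active side in $P$. A \emph{block} is one of the following:
\begin{itemize}
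\item a single fact;
\item $F(P,r)$, where $P$ is a run of consecutive horizontal sides
between two rows of octagons, all directed the same way;
\item $F(P,r')$, where $P$ is a directed arc of the boundary of a listed
strand, and $r'$ is $r$ overwritten by the values of that strand.
\end{itemize}
There are polynomially many blocks.

\emph{The proof system.}
A \emph{sequent} is a pair $\Gamma\Rightarrow\Psi$ of unions of at most
$\kappa$ blocks, for a suitable absolute constant $\kappa$. It is
\emph{valid} if there is a set $F\supseteq\Psi$ all of whose members are
justified by $F\cup\Gamma$. The axioms are the sequents
$\Gamma\Rightarrow\{\varphi\}$ in which $\Gamma$ justifies $\varphi$.
There is one rule. From at most nine sequents
$\Gamma_i\Rightarrow\Psi_i$, infer $\Gamma\Rightarrow\Psi$ provided that
\[
\Psi\subseteq\bigcup_i\Psi_i
\qquad\text{and}\qquad
\bigcup_i\Gamma_i\subseteq\Gamma\cup\bigcup_i\Psi_i.
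\]
The rule preserves validity: take the union of the sets $F_i$. So if
$\emptyset\Rightarrow\{(q,c)\}$ is derivable, then $z^*_q\le c$.

For each cell $q$, the algorithm returns the least $c$ for which this
sequent has a proof tree with at most twice as many nodes as there are
tiles. An alternating machine tests this in logarithmic space and with
polynomial tree size, by guessing the premises and the sizes of their
proofs. By Ruzzo's theorem~\cite{Ruzzo}, every language accepted within
these bounds is in $\NC^2$. It remains to find such a proof for
$c=z^*_q$.

\emph{A spanning tree.}
We build a spanning tree of the plane graph formed by the vertices and
sides of the tiles. Call a vertex \emph{reached} once it has been added.
\begin{enumerate}
\item Take all but one side of the outer boundary. Extend this to a
spanning forest of the union of the outer boundary and the sides of the
octagons of $C$. This forest has at most two components, and none of its
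sides is active for $z^*$.
\item The boundary of each occurring strand is a simple closed curve
through all the vertices of its octagons. These curves are disjoint, and
each contains a reached vertex. Attach each maximal arc of unreached
vertices by one of its ends. The sides added do not border $C$, so any
octagon across them from the strand has its value from $r$.
\item In each small square with a reached vertex, attach the other
vertices by sides of that square.
\item Treat the remaining small squares from left to right. Attach each
by the horizontal side leading to the square on its left, and add three
of its own sides. The two octagons along this horizontal side touch a
square that was unreached. So they lie outside $C$ and the strands, and
have their values from $r$.
\end{enumerate}
If two components remain, join them by any side.

Sides of small squares are never active. Apart from them, the path from
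any vertex to the forest of step~1 consists of at most one horizontal
run and one arc of a strand. Hence, for every directed cycle $P$ formed
by one side and a path of the tree, $F(P,z^*)$ is a union of $O(1)$
blocks. This fixes $\kappa$.

\emph{The proof tree.}
Assume $z^*_q\ne\top$, since otherwise an axiom suffices. By planar
duality, the sides outside the spanning tree form a spanning tree of the
dual graph. The outer face is a leaf of it, by step~1. Delete that leaf,
and root the rest at the octagon of $q$.

Let $D$ be the set of descendants of a tile, including the tile itself.
Consider the sides that are active for $z^*$ and separate $D$ from the
other tiles. Let $\Psi_D$ and $\Gamma_D$ be the sets of facts
$(v,z^*_v)$ for the cells along these sides, inside and outside $D$
respectively. Unless the tile is the root, $D$ is cut off by a cycle
formed by one side and a tree path. So $\Gamma_D\Rightarrow\Psi_D$ is a
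sequent.

We derive it from the sequents of the at most eight children. If the
tile is a cell $v$ with $z^*_v\ne\top$, we add as a premise the axiom
that derives $(v,z^*_v)$ from the facts of the neighbors of $v$ with
values below $\top$. The rule applies, because a fact assumed by a
premise either lies outside $D$ and belongs to $\Gamma_D$, or is
concluded by the premise across an active side. At the root, the same
premises give $\emptyset\Rightarrow\{(q,z^*_q)\}$. This uses at most two
nodes per tile.
\end{proof}

\subsection{Merging clusters}

Let $U\subseteq Q$. To each $A\subseteq U$ associate a set
$E(A)\subseteq U$ of \emph{enabled} cells and a set $\Top(A)$ with
$A\subseteq\Top(A)\subseteq Q$. Assume that both maps are monotone and
computable in $\NC$, and that for all $A$:
\begin{enumerate}
\item[(a)] if $u\in E(A)\setminus A$ and $K$ is the component of $u$ in
$\Top(A\cup\{u\})$, then $u\in E(A\cap K)$;
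\item[(b)] every component $K$ of $\Top(A)$ satisfies
$K\subseteq\Top(A\cap K)$.
\end{enumerate}
We want the least set $A^*$ with $E(A^*)\subseteq A^*$.

Given $A$, put $D=E(A)\setminus A$. Call a component $K$ of
$\Top(A\cup D)$ \emph{live} if it meets $D$. For live $K$, start from
$B=A\cup(D\cap K)$ and add cells of $E(B)\setminus(B\cup D)$, one at a
time, for as long as possible. The result $A_K$ is the least set
containing $A\cup(D\cap K)$ with $E(A_K)\subseteq A_K\cup D$.

\begin{lemma}\label{lem:merge}
The set $K\cup(A_K\setminus A)$ lies in one component of $\Top(A_K)$. If
$A_K$ can be computed from $A$ and $K$ in $\NC$, then $A^*$ can be
computed in $\NC$.
\end{lemma}

\begin{proof}
By (b), $K\subseteq\Top(A_K)$. A cell $u$ added to $B$ is not in $E(A)$.
So by (a), its component in $\Top(B\cup\{u\})$ meets $B\setminus A$. The
first claim follows by induction.

Start with $A=\emptyset$. While $D\ne\emptyset$, replace $A$ by
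$A'=\bigcup_K A_K$, computing the sets $A_K$ in parallel over all live
$K$. Throughout we have $A\subseteq A^*$ and $D\subseteq A'$, and at the
end $A=A^*$.

Let $K'$ be a live component in the next round, and take
$u\in K'\cap(E(A')\setminus A')$. By (a) and monotonicity,
$u\in E(A'\cap K')$. By the first claim, each set
$K\cup(A_K\setminus A)$ is contained in $K'$ or disjoint from it. If at
most one of them were contained in $K'$, we would have
$A'\cap K'\subseteq A_K$ for some $K$. Then
$u\in E(A_K)\subseteq A_K\cup D\subseteq A'$, a contradiction. So each
new live component contains at least two old ones, and there are
$O(\log|Q|)$ rounds.
\end{proof}

\begin{proposition}\label{prop:bool}
The least fixed point of a grid network with values $\{0,1\}$ can be
computed in $\NC$.
\end{proposition}

\begin{proof}
Take $U=Q$, $\Top(A)=A$ and $E(A)=\{v:\Phi_v(\mathbf 1_A)=1\}$.
Conditions (a) and (b) are immediate. Replace $\Phi_v$ by $1$ on
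$A\cup(D\cap K)$ and by $0$ on $D\setminus K$. The least supersolution
of this network is $\mathbf 1_{A_K}$. By the first claim of
Lemma~\ref{lem:merge}, Lemma~\ref{lem:fence} computes it with
$r=\mathbf 1_A$ and no strands. The second claim finishes the proof.
\end{proof}

\subsection{The first sweep}

We turn to the sequential rule. Time now counts updates of single cells.
An updated cell flips exactly when at least three of its neighbors
disagree with it. In particular, a $2\times2$ square of equal states
never changes.

\begin{lemma}\label{lem:final}
A cell that flips after the first sweep never flips again.
\end{lemma}

\begin{proof}
Suppose that $v$ flips to $1$ at a time $t$ after the first sweep; the
other case is symmetric. At its previous update at most two of its
neighbors were $1$. So since then some neighbor $p$ has flipped to $1$,
at a time $t'$. No cell is updated twice in $[t',t]$. As $v$ was $0$ at
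time $t'$, the other three neighbors of $p$ were $1$.

At time $t$, the cell $v$ has a neighbor $r$ in state $1$ with $r-v$
perpendicular to $p-v$. The cell $q=p+r-v$ was $1$ at time $t'$. Suppose
that it flipped between $t'$ and $t$. As $p$ was $1$, the cell $r$ was
$0$ at that moment. Then $r$ later flipped to $1$ while its neighbors
$v$ and $q$ were both $0$, which is impossible. So the square
$\{v,p,q,r\}$ is entirely $1$ at time $t$.
\end{proof}

The configuration is therefore fixed after $n^2+1$ sweeps, and we may
assume $1\le T\le n^2+1$. Lift the configuration and the order
periodically to $\Z^2$. The answer depends only on the cells within
distance $n^2T$ of the target. Keep the square $Q$ of that radius, and
set every other cell to $0$; these other cells never change. Cells with
the same image on the torus are not adjacent, so we may break ties in
the order arbitrarily. We now have an equivalent instance in the plane,
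of polynomial size, to which Lemma~\ref{lem:final} still applies.

The configuration $y$ at the end $t_0$ of the first sweep is the unique
fixed point of an acyclic Boolean grid network. So
Proposition~\ref{prop:bool} computes it. Call $v$ \emph{high} if $y_v=1$
and \emph{low} otherwise. Complementing the original input if necessary,
we may assume that the target is high.

\subsection{The later sweeps as a least fixed point}

Neighbors with the same state in $y$ are \emph{friends}, and other
neighbors are \emph{rivals}. From now on only flips after $t_0$ count.
Let $\nxt_v(t)$ be the first update of $v$ after time $t$. For a
neighbor $w$ of $v$, define
\[
\sigma(v,w)=\nxt_v\bigl(\max\bigl(\{t_0\}\cup
\{\sigma(p,v):p\text{ a friend of }v,\ p\ne w\}\bigr)\bigr),
\qquad
\tau(v)=\min_w\sigma(v,w).
\]
We put $\sigma(v,w)=\infty$ if $v\notin Q$ or the recursion does not
terminate. When it terminates, it explores a finite tree of friends.
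Then $\sigma(v,w)$ is a maximum over the paths of this tree, and the
time along a path is determined by counting the descents of the updating
order on it. So $\sigma$ and $\tau$ are computable in $\NC$, and their
finite values are at most $t_{\max}=|Q|(|Q|+1)$.

Let $U$ be the set of low cells $u$ with $\tau(u)<\infty$. For
$A\subseteq U$, define an auxiliary process $X[A]$ starting from $y$.
Each $u\in A$ turns to $1$ at time $\tau(u)$, and the other low cells
stay $0$. A high cell turns to $0$, for good, at its first update with
at most one neighbor in state $1$. Let $f_v[A]\le\infty$ be that time.
The process is monotone in $A$.

\begin{lemma}\label{lem:exact}
Consider a cell $v$ that flips in the true evolution, or a high cell $v$
that flips in $X[A]$. It flips at time
\[
\nxt_v\bigl(\max\bigl(\{t_0\}\cup
\{\sigma(p,v):p\text{ a friend that flips before }v\}\bigr)\bigr).
\]
If a friend $w$ has not flipped by then, this time is $\sigma(v,w)$.
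Moreover, $f[A]$ is computable in $\NC$.
\end{lemma}

\begin{proof}
Let $v$ flip at time $t$. Let $t'\le t$ be its first update after $t_0$
and after the flips of all friends that flip before $v$. Between $t'$
and $t$ no friend flips, and a rival that flips comes to agree with $v$.
So three neighbors already disagree with $v$ at time $t'$, and $t=t'$.
If a friend $w$ has not flipped, all the other friends have. Both
formulas follow by induction on $t$.

Call a pair $(v,w)$ \emph{clear} if $\sigma(v,w)<\infty$ and the
following holds for every pair $(p,p')$ in its recursion, including
$(v,w)$ itself: no rival $u\ne p'$ of $p$ has $u\in A$ and
$\tau(u)<\sigma(p,p')$. If $v$ is high and $(v,w)$ is clear, induction
on the recursion gives $f_v[A]\le\sigma(v,w)$. Conversely, let $v$ flip
at time $t$ with its neighbors other than $w$ in state $0$. Induction on
$t$ shows that $(v,w)$ is clear and $\sigma(v,w)\le t$. So $f_v[A]$ is
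the minimum of $\sigma(v,w)$ over the clear pairs, which is computable
in $\NC$.
\end{proof}

Define
\[
\Top(A)=A\cup\{v\text{ high}:f_v[A]=\infty\}.
\]
Let $E(A)$ be the set of low cells $u$ that have a neighbor $w$ such
that
\begin{equation}\label{eq:enabled}
\begin{gathered}
\sigma(u,w)<\infty,\qquad
\text{every friend $p\ne w$ of $u$ is in }A,\\
\text{every rival $v\ne w$ of $u$ has }f_v[A]>\sigma(u,w).
\end{gathered}
\end{equation}
Both maps are monotone and computable in $\NC$. As before, let $A^*$ be
the least set with $E(A^*)\subseteq A^*$.

\begin{lemma}\label{lem:correct}
In the true evolution, each high cell $v$ flips at time $f_v[A^*]$.
\end{lemma}

\begin{proof}
Let $R$ be the set of low cells that flip. Let $u\in R$ flip at time
$t$, with its neighbors other than $w$ in state $1$. By
Lemma~\ref{lem:exact}, $\tau(u)\le\sigma(u,w)\le t$.

We claim that no rival of $u$ flips between $\tau(u)$ and $t$. If one
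did, the other three neighbors of $u$ would be $1$ at time $t$. So no
other rival would have flipped, and each friend $p$ would have flipped
before $u$, at time $\sigma(p,u)$. Then $u$ would have had three
neighbors in state $1$ at time $\tau(u)$, and would have flipped then.
This proves the claim.

Advancing the flip of $u$ to time $\tau(u)$ could only prevent a rival
from flipping in that interval. So by induction on time, the high cells
behave in $X[R]$ as they do in the true evolution. It remains to show
that $R=A^*$.

Suppose that $u\in E(R)\setminus R$, with witness $w$. Each friend
$p\ne w$ flips at time $\sigma(p,u)$, and each rival other than $w$ is
still $1$ at time $\sigma(u,w)$. So $u$ flips, a contradiction. Hence
$E(R)\subseteq R$, and $A^*\subseteq R$.

For the converse, we show by induction on time that the true
configuration is at most that of $X[A^*]$. Updates of high cells
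preserve this by monotonicity. Let a low cell $u$ flip at time $t$, with
$w$ as in the first paragraph. By induction its friends other than $w$
are in $A^*$, and its rivals $v\ne w$ have
$f_v[A^*]>t\ge\sigma(u,w)$. So $u\in E(A^*)\subseteq A^*$, and $u$ is
$1$ in $X[A^*]$ at time $t\ge\tau(u)$.
\end{proof}

For $A\subseteq B\subseteq U$, let $J_t(A,B)$ be the set of cells that
at time $t$ are $1$ in $X[B]$ and $0$ in $X[A]$. For large $t$ it equals
$\Top(B)\setminus\Top(A)$.

\begin{lemma}\label{lem:diff}
Every component of $J_t(A,B)$ meets $B\setminus A$. Consequently, $E$
and $\Top$ satisfy \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Follow the updates one at a time. A low cell enters $J_t$ only if it is
in $B\setminus A$, and it never leaves. A high cell enters when it flips
in $X[A]$ but not in $X[B]$, so it has a neighbor in $J_t$. It leaves
when it flips in $X[B]$. It then has at most one neighbor in $J_t$, so
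its removal disconnects nothing. This proves the first claim.

For (b), a cell of $K\setminus\Top(A\cap K)$ would be joined within
$\Top(A)$ to $A\setminus K$, which is impossible.

For (a), let $w$ witness $u\in E(A)$, and put $t=\sigma(u,w)$. The
friends of $u$ that lie in $A$ are in $K$. Suppose that a rival
$v\ne w$ is $0$ at time $t$ in $X[A\cap K]$. Then a path in
$J_t(A\cap K,A)$ joins $v$ to a cell $a\in A\setminus K$. Adding $u$
gives a path from $u$ to $a$ that is entirely $1$ at time $t$ in
$X[A\cup\{u\}]$. Its ends stay $1$. No interior cell can be the first to
turn to $0$, since it has two neighbors on the path. So the path lies in
$\Top(A\cup\{u\})$, and $a\in K$, a contradiction. Thus $w$ witnesses
$u\in E(A\cap K)$.
\end{proof}

\begin{lemma}\label{lem:AK}
The set $A_K$ can be computed from $A$ and $K$ in $\NC$.
\end{lemma}

\begin{proof}
Write $B=A_K$. We set up a grid network with values
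$0,1,\dots,t_{\max},\infty$, and check the hypotheses of
Lemma~\ref{lem:fence}.

\emph{The network.}
The value of a high cell is read as its flip time. A low cell
$u$ with value $\infty$ is read as turning to $1$ at time $\tau(u)$, and
any other low cell as staying $0$. For $A'\subseteq U$, let $z[A']$
equal $f[A']$ on high cells, $\infty$ on $A'$, and $0$ on the other low
cells.

For high $v$, let $\Phi_v(z)$ be the first update of $v$ in
$(t_0,t_{\max}]$ at which, according to $z$, at most one neighbor is
$1$. If there is none, let $\Phi_v(z)=\infty$. For low $u$, put
$\Phi_u=\infty$ on $A\cup(D\cap K)$ and $\Phi_u=0$ on $D\setminus K$. On
the other low cells, $\Phi_u(z)$ is $\infty$ if \eqref{eq:enabled} holds
for some $w$ with the data read from $z$, and $0$ otherwise. All these
functions are monotone, and $z[B]$ is a supersolution.

Let $z$ be any supersolution, and put $B'=\{u\in U:z_u=\infty\}$.
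Induction on time shows that a high cell $v$ that is still $1$ at time
$t$ in $X[B']$ has $z_v>t$. So $z\ge z[B']$. It follows that
$B'\supseteq A\cup(D\cap K)$ and $E(B')\subseteq B'\cup D$, whence
$B'\supseteq B$. Therefore $z^*=z[B]$.

\emph{The cluster.}
Take $r=z[A]$, and let $C$ be the component of $\Top(B)$ containing $K$.
By Lemma~\ref{lem:merge}, $C$ contains $B\setminus A$. By
Lemma~\ref{lem:diff}, it contains all of $\Top(B)\setminus\Top(A)$. So
outside $C$, the assignments $z^*$ and $r$ differ exactly on
\[
M=\{v\text{ high}:f_v[A]<f_v[B]<\infty\}.
\]
Let $v\in M$ and $t=f_v[A]$. A path in $J_t(A,B)$ joins $v$ to
$B\setminus A$. Every cell on it has different values in $z^*$ and $r$,
so it lies in $M\cup C$. Hence every component of $M$ is adjacent to
$C$.

\emph{The strands.}
When a high cell $v$ flips in $X[A]$, at most one of its friends is
still $1$. Call that friend $\mu(v)$, if it exists. Let $v\in M$. By
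Lemma~\ref{lem:exact}, some friend flips before $v$ in $X[B]$ but not in
$X[A]$, since otherwise $f_v[B]\le f_v[A]$. This friend can only be
$\mu(v)$. For the same reason it determines the new flip time:
\begin{equation}\label{eq:strand}
f_v[B]=\nxt_v\bigl(\sigma(\mu(v),v)\bigr).
\end{equation}

If two cells of $M$ are adjacent and $v$ is the one that flips first in
$X[A]$, then the other is $\mu(v)$. A cell that flips in $X[B]$ has at
most one friend that flips after it, so $\mu$ is injective on $M$.
Finally, $f[A]$ increases along $\mu$. So each component of $M$ is an
induced path $v,\mu(v),\dots,\mu^j(v)$.

List all induced paths of this form, with the values given by the right
side of \eqref{eq:strand} whenever it is defined. This list depends only
on $A$, has at most $|Q|^2$ members, and is computable in $\NC$.
Lemma~\ref{lem:fence} now returns $z[B]$, and with it $B$.
\end{proof}

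\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Pass to the plane and compute $y$ as above. By Lemmas~\ref{lem:merge},
\ref{lem:diff} and~\ref{lem:AK}, the set $A^*$ is computable in $\NC$.
By Lemmas~\ref{lem:exact} and~\ref{lem:correct}, so is the flip time of
the target. The target is $1$ after $T$ sweeps exactly when this time
exceeds $T|Q|$.
\end{proof}

\section{Extensions}

\subsection{Freezing sandpiles}

In the problem of~\cite{GMP}, each cell $v$ of a rectangle starts with
$c_v\le4$ grains. A cell fires at most once, when it holds at least four
grains, and gives one grain to each neighbor. The question is whether a
given cell ever fires.

\begin{proof}[Proof of Corollary~\ref{cor:sand}]
Let $\Phi_v(z)=1$ exactly when $c_v+\sum_{u\sim v}z_u\ge4$, and pad the
rectangle to a square with cells where $\Phi_v=0$. The cells that fire
form the least fixed point of this Boolean grid network, so
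Proposition~\ref{prop:bool} applies.
\end{proof}

\subsection{Toom's rule}

Let $a,b,c$ be unit vectors in the plane with $a+b+c=0$. Place the cell
$(i,j)$ at time $t$ at the point $ta+i(a-b)+j(a-c)$, modulo the periods
of the torus. Let $\Lambda_t$ be the set of these points; it depends
only on $t\bmod3$. The rule becomes
\[
x_{t+1}(p)=\operatorname{maj}\bigl(x_t(p-a),x_t(p-b),x_t(p-c)\bigr),
\qquad p\in\Lambda_{t+1}.
\]

The points of $\Lambda_t$ are the centers of the hexagons of a tiling
with vertex set $\Lambda_{t+1}\cup\Lambda_{t+2}$. The \emph{interface}
at time $t$ consists of the sides between hexagons in different states,
directed with state $1$ on the left. It is a disjoint union of cycles.
Each cycle splits into \emph{hooks}
\[
q\to q-d\to q-d+e,\qquad
q\in\Lambda_{t+2},\quad d,e\in\{a,b,c\},\quad d\ne e.
\]

\begin{lemma}\label{lem:hook}
The interface at time $t+1$ is obtained by replacing each hook by
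$q\to q+e\to q+e-d$, and then deleting every side that is traversed
forth and back by two consecutive replacements.
\end{lemma}

\begin{proof}
A point $p\in\Lambda_{t+1}$ is the middle vertex of a hook exactly when
its three voters are not unanimous. For the hook displayed above, the
dissenting voter is $s=q+e$. The replacement consists of the two sides
of the new hexagon $p$ that meet at $s$.

Every side of the new tiling has an endpoint $s\in\Lambda_t$, and
separates two hexagons $p,p'$ for which $s$ votes. Their states differ
exactly when $s$ dissents at precisely one of them, that is, when the
side is used by precisely one replacement. If it is used by two, then
the two hooks share its other endpoint, so they are consecutive.

Finally, $s$ lies on one side of the old hook, while $p$ lies on the
opposite side of its replacement. As $x_{t+1}(p)\ne x_t(s)$, the
directions are correct.
\end{proof}

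\begin{proof}[Proof of Theorem~\ref{thm:toom}]
Write a cycle of the initial interface as a periodic word
$\cdots d_1^-e_1^+d_2^-e_2^+\cdots$ of signed steps, each of
\emph{color} $a$, $b$ or $c$. By Lemma~\ref{lem:hook}, in one step each
negative letter moves past the positive letter on its right, and its
side is translated by the vector of that letter. If the next positive
letter has its own color, both letters are deleted. Deletions move no
other side.

Letters of the same sign never pass each other, and neither do letters
of the same color. Within each color, regard negative letters as opening
parentheses and positive letters as closing ones. Then only matching
parentheses are ever deleted together.

Fix a negative letter $\delta$. Call a positive letter to its right
\emph{visible} if it is not matched with a letter strictly between
$\delta$ and itself. An invisible letter never reaches $\delta$, because
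it cannot pass its partner. A visible letter cannot be deleted before it
reaches $\delta$. So while $\delta$ survives, it meets exactly the
visible letters, in order and one per step. Hence $\delta$ is present at
time $T$ exactly when the first $T+1$ visible letters exist and none has
its color. In that case its starting point has moved by the sum of the
first $T$ visible letters, and the next one completes its hook.

A letter $e^+$ is invisible exactly when some suffix of the stretch
between $\delta$ and it contains more letters $e^-$ than $e^+$. If there
is such a suffix, then there is one of length at most a period, since a
longer suffix consists of a shorter one and some whole periods.
Visibility is therefore periodic after the first period. The visible
sequence has the form $\alpha\gamma\gamma\gamma\cdots$, where $\alpha$
and $\gamma$ have length $O(n^2)$.

Both words can be generated in logarithmic space by walking along the
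cycle with counters. The required sum modulo $n$ follows by long
division of $T-|\alpha|$ by $|\gamma|$, or directly if $T$ is small.
Thus the directed interface at time $T$ is computable in logarithmic
space.

If this interface is nonempty, start at a hexagon on the left of one of
its sides, walk to the target, and count the interface sides crossed. If
it is empty, the configuration is constant. All deletions occur within
$O(n^2)$ steps, so we can find the first time $t$ with an empty
interface. If $t=0$, read the answer from the input. Otherwise compute
three suitable cells at time $t-1$ and take their majority.
\end{proof}

\section{Discussion}

Our two hardness proofs and the proof in~\cite{MRW} all rely on patterns
of period two. A cell then plays different roles at even and odd times,
and this leaves room for one wire to pass through another. Sequential
updating removes these patterns. For the tie-preserving von Neumann
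rule it also makes every late flip final. The effect of a growing
cluster is then confined to a connected set of permanent cells and to
paths whose flip times can be listed in advance, which is what
Lemma~\ref{lem:fence} needs.

\paragraph{The remaining rules.}
Four cases of the family remain open: the biased von Neumann rule under
both updating schemes, and the two sequential Moore rules. Our gadgets
oscillate, so they do not apply to sequential updating. Under the biased
von Neumann rule, a growing cluster changes arrival times throughout a
two-dimensional region, and we do not know a polynomial list of blocks
that describes them.

\paragraph{Sandpile prediction.}
Corollary~\ref{cor:sand} treats sandpiles in which each cell fires at
most once. In the classical model the numbers of topplings also form the
least fixed point of a monotone grid network, but they may take many
values across a region. Whether that fixed point can be computed in
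$\NC$ remains open.

\end{document}
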